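# A short proof of the XYZ-Sketch theorem for set reconciliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu et al. proved that their XYZ-Sketch reconciles two sets differing in at most $d$ elements using $(1+\varepsilon)d$ words and $O(\log(1/\varepsilon))$ time per update. We give a short, self-contained proof. One union bound excludes false decodings, and one conserved quantity shows that peeling succeeds. The proof also removes their random-label assumption and lowers their decoding-time bound.

## 1. Introduction

Alice and Bob hold sets $A,B\subseteq U=\mathbb F_V\setminus\{0\}$ with $|A\triangle B|\le d$. Each maintains a sketch under insertions and deletions. From the two sketches, a decoder must find $A\setminus B$ and $B\setminus A$. As in [1], hash functions are public and fully random, and a hash evaluation or field operation takes constant time.

**Theorem 1.** Let $0<\varepsilon\le 1/2$ and $\delta>0$. For all $d\ge d_0(\varepsilon,\delta)$ and all prime powers $V\ge 2d$, XYZ-Sketch has parameters with the following property. For every fixed $A,B$ with $|A\triangle B|\le d$, it recovers $A\setminus B$ and $B\setminus A$ with probability at least $1-\delta$, using

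- at most $(1+\varepsilon)d\log_2V$ communicated bits;
- $O(\log(1/\varepsilon))$ time per update;
- expected $O(d\log V\log(1/\varepsilon))$ decoding time.

The implied constants are absolute.

This implies the main theorem of Xu et al. [1, Theorem 1]. Their version has $\log^{3/2}(1/\varepsilon)$ in the decoding time. It also assumes that the differing elements are uniformly random, or have been relabelled by an ideal random permutation. The lower bounds in [1] are separate results and are not treated here.

### Previous work

Characteristic polynomials [12] give about $d$ words with $\Theta(d)$ update time. Invertible Bloom lookup tables [13] give constant update time with a constant-factor space overhead. XYZ-Sketch combines the two with spatial coupling.

The proof in [1] imports Walzer's peeling theorem [2], which rests on the theory of wave solutions of Kudekar, Richardson and Urbanke [3]. It then imports the formula for the orientability threshold [4] and estimates it asymptotically. It controls false decodings using random labels, a Jacobian computation, Bézout's theorem and moment bounds. It decodes cells by a variant of fast rational function reconstruction.

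Klausen, Pagh and Walzer [5] obtain stronger guarantees for prime $V$, including $O(d\log(1/\varepsilon))$ decoding time and explicit hash functions. Their sketch is a different, multilevel construction, and it also imports Walzer's theorem. Liu et al. [6] come closer to the information-theoretic space bound, with polylogarithmic update time. We do not improve on the bounds of [5] or [6].

### What is new

Our contribution is the proof, together with the strengthening for XYZ-Sketch stated above.

1. **False decodings.** In any false decoding, at least two of the keys involved are determined by the others. A union bound then works for every fixed input (Lemma 3). This replaces the random labels and the algebraic geometry.
2. **Peeling.** We compare the values of one conserved quantity at $0$ and at $\infty$ and read off an explicit density bound (Lemma 5). This replaces the wave theory, the orientability threshold and its asymptotics.
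3. **Cells.** Capacity four suffices for every $\varepsilon$, so constant-size linear systems replace fast reconstruction.

Several ingredients are borrowed and are proved again below. The uniqueness argument in Lemma 2 is from [1], and reconstruction by linear algebra is as in [12]. Counting "anomalies" comes from Houen, Pagh and Walzer [8]; in their sketch anomalies do occur and must be repaired. The tree approximation and the small-set bound are standard [2, 9, 10].

Our conserved quantity is an identity of the kind that [3] develops for general coupling windows. For a uniform window it can be checked by one differentiation. Yedla et al. [7] also compare with a monotone one-sided system. Their argument treats discrete windows through a Taylor expansion and a Hessian bound, neither of which is needed here.

Beyond textbook facts we use one outside result, also used in [1]: the roots in $\mathbb F_V$ of a polynomial of bounded degree can be found in expected $O(\log V)$ field operations [11].

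## 2. The sketch

We recall XYZ-Sketch, with its conventional coupling rule and without its optional fingerprints. The parameters are integers $k\ge2$, $\ell\ge 1$, $M$ and a real $z>0$.

**Hashing.** Put $n=M/(z+1)$. Cut $[0,z+1)$ into $M$ intervals of length $1/n$, called *cells*. Each key $x\in U$ independently receives an *edge*. An edge consists of an *anchor* $s$, uniform in $[0,z)$, and $k$ *points*, independent and uniform in $[s,s+1)$. It *meets* the cells that contain its points. Let $U_j$ be the set of keys whose edges meet cell $j$.

**States.** For $g\in\mathbb Z^U$, write $\|g\|=\sum_x|g(x)|$ and define the *state*
$$
\sigma(g)=\Big(\sum_x g(x)\bmod (2\ell+1),\ \ \prod_x (Z-x)^{g(x)}\bmod Z^\ell\Big).
$$
Each $Z-x$ is invertible modulo $Z^\ell$, so $\sigma$ is a group homomorphism. Cell $j$ of Alice's sketch stores $\sigma(\mathbf 1_{A\cap U_j})$, and likewise for Bob.

**Decoding.** Let $f=\mathbf 1_A-\mathbf 1_B$ and $D=A\triangle B$. The decoder subtracts the sketches, so that cell $j$ holds $\sigma(f|_{U_j})$, and puts all cells in a queue.

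It repeatedly takes a cell $j$ from the queue and looks for a nonzero $g\in\{0,\pm1\}^U$ with $\|g\|\le\ell$ that has the state of that cell. If such a $g$ exists and $\operatorname{supp}g\subseteq U_j$, the decoder *accepts* $g$. It then outputs the signed keys of $g$, removes each of them from all its cells, and appends those cells to the queue.

When the queue is empty, the decoder reports success if every cell holds $\sigma(0)$. It aborts rather than output more than $d$ keys in total. Hence it always makes at most $M+kd$ cell inspections.

In Sections 3 and 4, the parameters $k,\ell,z$ are fixed, $d\to\infty$, and
$$
\frac{d}{zn}\to c\in(0,\infty).
$$
Implied constants in those sections may depend on $k,\ell,z,c$, but not on $V,A,B$.

## 3. The decoder makes no mistakes

**Lemma 2.** A vector $g\in\mathbb Z^U$ with $\|g\|\le\ell$ is determined by its state. Given a state, one can find this vector, or report that none exists, in expected time $O_\ell(\log V)$.

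*Proof.* Put
$$
F=\prod_{g(x)>0}(Z-x)^{g(x)},\qquad G=\prod_{g(x)<0}(Z-x)^{-g(x)}.
$$
The state gives $P=F/G\bmod Z^\ell$. It also gives $m=\deg F-\deg G$, because $|m|\le\ell$. Call a pair of monic polynomials $(F_1,G_1)$ *feasible* if
$$
\deg F_1-\deg G_1=m,\qquad \deg F_1+\deg G_1\le\ell,\qquad F_1\equiv PG_1\pmod{Z^\ell}.
$$
For a feasible pair, $F_1G$ and $FG_1$ are monic of the same degree, which is at most $\ell$. Their difference has degree below $\ell$ and is divisible by $Z^\ell$, so it is zero. Since $F$ and $G$ are coprime, $(F,G)$ is the unique feasible pair with $\deg G_1$ least. This description depends only on the state.

For each of the at most $\ell+1$ values of $\deg G_1$, feasibility is a system of $\ell$ linear equations. Take a solution of least degree, if there is one. Find the roots and their multiplicities, and check that they give a vector in $\mathbb Z^U$ with the required state. ∎

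Call a nonzero $h\in\{0,\pm1,\pm2\}^U$ an *anomaly* if $\sigma(h)=\sigma(0)$ and $\sum_{x\notin D}|h(x)|\le\ell$. This definition does not involve the hash functions.

**Lemma 3.** Let $\ell\ge4$. With probability $1-O(1/d)$, no $U_j$ contains the support of an anomaly.

*Proof.* An anomaly $h$ has $\|h\|>\ell$ by Lemma 2, so its support has more than two keys. Let $T=\operatorname{supp}h\setminus D$. If $|T|<2$, add keys of $\operatorname{supp}h$ by any fixed rule until $|T|=2$. In either case $\|h|_T\|\le\ell$, and $h'=h-h|_T$ is supported in $D$.

Since $\sigma(h|_T)=\sigma(-h')$, Lemma 2 shows that $h'$ determines $h|_T$. Thus $h\mapsto h'$ is injective, and $|\operatorname{supp}h|\ge|\operatorname{supp}h'|+2$.

Given its offset from the anchor, a point is uniform on an interval of length $z$. So keys lie in $U_j$ independently, each with probability at most $p=k/(zn)=O(1/d)$. The union bound over cells and anomalies is at most
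$$
M\sum_{h'\in\{0,\pm1,\pm2\}^D}p^{|\operatorname{supp}h'|+2}
\;\le\; Mp^2(1+4p)^d=O(1/d).\qquad∎
$$

## 4. Peeling does not get stuck

A set $S$ of edges is *stuck* if every cell met by $S$ is met by at least $\ell+1$ edges of $S$. A union of stuck sets is stuck. So among $d$ independent random edges there is a largest stuck set $K$, possibly empty.

Write $\pi_r(x)=e^{-x}x^r/r!$ and $Q_r(x)=\sum_{i\ge r}\pi_i(x)$. For $r\ge1$ we have $Q_r'=\pi_{r-1}$ and $x\pi_{r-1}(x)=r\pi_r(x)$.

**Proposition 4.** Suppose $k\ge2$, $k+\ell\ge4$ and
$$
c<\ell\,Q_{\ell+1}(k\ell-\ell-1). \tag{1}
$$
Then $\Pr[K\ne\varnothing]\to0$.

We first show that a certain recursion tends to zero. We then show that it bounds the expected fraction of edges in $K$. Finally we exclude small stuck sets.

Start from $q_0\equiv1$ on $[0,\infty)$. For $s,u\ge0$, define
$$
y_t(s)=\int_s^{s+1}q_t,\qquad
a_t(s)=ck\,y_t(s)^{k-1},\qquad
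\lambda_t(u)=\int_{u-1}^{u}a_t,\qquad
q_{t+1}(u)=Q_\ell(\lambda_t(u)), \tag{2}
$$
where $a_t(s)=0$ for $s<0$.

**Lemma 5.** Under (1), $q_t(u)\to0$ for every $u\ge0$.

*Proof.* The map $q_t\mapsto q_{t+1}$ preserves pointwise order and sends nondecreasing functions to nondecreasing functions. Since $q_1\le q_0$, the functions $q_t$ decrease to a nondecreasing limit $q$. By dominated convergence, the limits $q,y,a,\lambda$ satisfy (2) without subscripts. In particular, $\lambda,q,y$ are continuous, and $a$ is continuous except possibly at $0$.

Let $\Phi(x)=xQ_\ell(x)-\ell Q_{\ell+1}(x)$, so that $\Phi(0)=0$ and $\Phi'=Q_\ell$. For $u\ge0$, put
$$
E(u)=\Phi(\lambda(u))+c\,y(u)^k-\int_{u-1}^{u}a(s)\,q(s+1)\,ds .
$$
This function is continuous, and for $u\ne0,1$,
$$
\begin{aligned}
E'(u)={}&q(u)\big[a(u)-a(u-1)\big]+a(u)\big[q(u+1)-q(u)\big]\\
&-\big[a(u)q(u+1)-a(u-1)q(u)\big]=0 .
\end{aligned}
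$$
Hence $E$ is constant, with value $E(0)=c\,y(0)^k\ge0$.

As $u\to\infty$, both $q$ and $y$ tend to some $Y$, and both $a$ and $\lambda$ tend to $\Lambda=ckY^{k-1}$. Moreover $Y=Q_\ell(\Lambda)$. Therefore
$$
0\le E(\infty)=\Phi(\Lambda)+cY^k-\Lambda Y=cY^k-\ell Q_{\ell+1}(\Lambda). \tag{3}
$$
Suppose $Y>0$, so that $\Lambda>0$. By (3),
$$
k\ell\,Q_{\ell+1}(\Lambda)\le\Lambda Q_\ell(\Lambda)
=\Lambda Q_{\ell+1}(\Lambda)+(\ell+1)\pi_{\ell+1}(\Lambda)
\le(\Lambda+\ell+1)\,Q_{\ell+1}(\Lambda).
$$
Thus $\Lambda\ge k\ell-\ell-1$. Using (3) again gives $c\ge cY^k\ge\ell Q_{\ell+1}(k\ell-\ell-1)$, contrary to (1). So $Y=0$, and $q\equiv0$. ∎

**Lemma 6.** Let $e$ be the first of the $d$ edges. For each fixed $t$,
$$
\limsup_{d\to\infty}\Pr[e\in K]\le q_t(z+1).
$$

*Proof. The tree.* Grow a random tree from a point $u$ as follows. The anchors of its child edges form a Poisson process of rate $ck$ on $J_u=[u-1,u]\cap[0,z)$. A child edge with anchor $s$ has $k-1$ child points, independent and uniform in $[s,s+1)$. Each child point grows its own tree independently.

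Call every point *$0$-blocked*. Call a point *$(i+1)$-blocked* if at least $\ell$ of its child edges have all their child points $i$-blocked. By Poisson thinning and induction, $u$ is $i$-blocked with probability at most $q_i(u)$. This is an inequality because (2) also allows anchors beyond $z$.

*The coupling.* Fix a large constant $R$ and explore the actual edges breadth first. Reveal $e$; its $k$ points are *found* at depth $0$. For each point $u$ found at depth below $t$, reveal all unrevealed edges that meet the cell $I$ of $u$. These are the child edges of $u$. In each, discard one point lying in $I$; the other $k-1$ points are found at the next depth. Give up if two found points share a cell, or if more than $R$ points are found.

At each step the $d-O(R)$ unrevealed edges are independent, each conditioned only to avoid the at most $R$ cells examined earlier. Let $W$ be a measurable set. The probability that one such edge meets $I$, with its anchor and remaining points $(s,v)$ lying in $W$, is
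$$
\frac{k}{zn}\int_{J_u}\int_{[s,s+1)^{k-1}}\mathbf 1_W(s,v)\,dv\,ds+O(R/n^2),
$$
uniformly in $W$ and in the history. In the main term, there are $k$ choices of the point in $I$, the anchor has density $1/z$, and $I$ has length $1/n$. The error has three sources:

- anchors whose window contains only part of $I$, which form a set of length at most $2/n$;
- edges with a second point in $I$ or in an earlier cell;
- the normalizing factor $1+O(R/n)$ from the conditioning.

Since $dk/(zn)\to ck$, Poisson approximation of the binomial shows that each step has the same law as in the tree, up to total variation distance $o(1)$. There are at most $R$ steps.

Now consider the $k$ trees grown from the points of $e$ to depth $t$. Two of their first $R$ points share a cell with probability $O(R^2/n)$. Each point has at most $ck^2$ child points in expectation, so the trees have more than $R$ points with probability $O_t(1/R)$. Hence, except with probability $o(1)+O_t(1/R)$, the exploration finishes without giving up and agrees with these trees.

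*The conclusion.* On that event, any point of an edge of $K$ that is found at depth $t-i$ is $i$-blocked. This is trivial for $i=0$. For $i>0$, its cell is met by at least $\ell$ other edges of $K$. These are child edges, because found points lie in distinct cells. Their child points are $(i-1)$-blocked by induction.

So if $e\in K$, the first point of $e$ is $t$-blocked. Since $q_t$ is nondecreasing, this has probability at most $q_t(z+1)$ in the tree. Let $d\to\infty$ and then $R\to\infty$. ∎

*Proof of Proposition 4.* A stuck set of $m$ edges meets at most $km/(\ell+1)$ cells. List its $km$ points in a fixed order. At least $km\ell/(\ell+1)\ge4m/3$ of them fall in the cell of an earlier point. Given the anchors and the earlier points, each point does so with probability at most $km/n$. For $km\le n$, the expected number of stuck sets of size $m$ is therefore at most
$$
\binom dm\,2^{km}\Big(\frac{km}{n}\Big)^{4m/3}\le\Big(C\,(m/d)^{1/3}\Big)^m
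$$
for a constant $C$.

Fix $\gamma>0$ such that $C\gamma^{1/3}\le1/2$ and $k\gamma d\le n$ for large $d$. For $1\le m\le\gamma d$, the bound above is at most $2^{-m}$, and for each fixed $m$ it tends to $0$. So its sum over this range tends to $0$, which gives $\Pr[0<|K|\le\gamma d]\to0$.

By Markov's inequality and Lemma 6,
$$
\limsup_{d\to\infty}\Pr[|K|>\gamma d]\le\frac{q_t(z+1)}{\gamma}
$$
for every $t$. By Lemma 5, the right side tends to $0$ as $t\to\infty$. ∎

## 5. Proof of Theorem 1

Put $\eta=\varepsilon/4$ and choose
$$
\ell=4,\qquad k=3+\lceil\ln(1/\eta)\rceil,\qquad z=1/\eta,\qquad M=\big\lceil(1+\eta)^2d/4\big\rceil .
$$
Then $c=4/(1+\eta)$. If $X$ is Poisson with mean $4k-5$, then
$$
\Pr[X\le4]\le2^4\,\mathbb E\,2^{-X}=16\,e^{-(4k-5)/2}\le e^{-2(k-3)}\le\eta^2 .
$$
Since $1/(1+\eta)<1-\eta^2$, condition (1) holds.

**Correctness.** If $|D|<d$, pad the edges of $D$ with independent dummy edges; this cannot destroy a stuck set. By Lemma 3 and Proposition 4, for $d\ge d_0(\varepsilon,\delta)$ the following hold together with probability at least $1-\delta$:

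- no $U_j$ contains the support of an anomaly;
- the edges of $D$ contain no nonempty stuck set.

Assume both. We claim that at all times cell $j$ holds $\sigma(f_j)$, where $f_j$ is $f$ restricted to the keys of $U_j$ not yet output. This is true initially. If the decoder accepts $g$ at cell $j$, then $g=f_j$, since otherwise $f_j-g$ would be an anomaly supported in $U_j$. So the claim persists. Every output key is a new key of $D$ with the correct sign, and the decoder never aborts.

Conversely, whenever the decoder inspects a cell with $1\le\|f_j\|\le\ell$, it finds $f_j$ by Lemma 2 and accepts it. Every cell is inspected after its last change. So when the queue is empty, the edges of the remaining keys form a stuck set. That set is empty, and the decoder has output exactly $f$.

**Space.** A cell consists of four field elements and a counter modulo $9$, so it takes at most $4(\log_2V+2)$ bits. The total is at most
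$$
\big((1+\eta)^2d+4\big)(\log_2V+2).
$$
Since $(1+\eta)^2<1+\varepsilon$ and $V\ge2d$, this is at most $(1+\varepsilon)d\log_2V$ for large $d$.

**Updates.** An update changes at most $k$ cells, each with $O(1)$ field operations. Repeated cells are skipped using one scratch bit per cell, which is cleared afterwards and never transmitted. The time is $O(k)=O(\log(1/\varepsilon))$.

**Decoding.** Every run makes at most $M+kd=O(kd)$ inspections. Each takes expected time $O(\log V)$ for Lemma 2, plus $O(k)$ to rehash at most four keys. Subtraction, removals and the final check take $O(kd)$ time in total. For $d\ge2^k$ we have $k\le\log_2V$, so the expected total is
$$
O(kd\log V)=O(d\log V\log(1/\varepsilon)).
$$
All constants in the time bounds are absolute because $\ell=4$. ∎

## 6. Remark: the exact threshold

Theorem 1 needs only the convenient bound (1), but inequality (3) also gives the sharp one. For $k\ge 2$ and $k+\ell\ge4$, let
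$$
\psi(x)=xQ_\ell(x)-k\ell Q_{\ell+1}(x),\qquad
\varphi(x)=\frac{x}{kQ_\ell(x)^{k-1}}.
$$
Then $\psi'=Q_\ell-(k-1)\ell\pi_\ell$ and $\varphi'=\psi'/(kQ_\ell^k)$. The ratio $Q_\ell/\pi_\ell$ increases from $1$ to $\infty$, so $\psi'$ is first negative and then positive. Also $\psi(0)=0$ and $\psi(x)\to\infty$. Hence $\psi$ has a unique positive zero $\xi$, it is negative on $(0,\xi)$, and $\varphi$ increases on $[\xi,\infty)$.

If $Y>0$ in Lemma 5, then (3) says that $\psi(\Lambda)\ge0$. So $\Lambda\ge\xi$ and $c=\varphi(\Lambda)\ge\varphi(\xi)$. Proposition 4 therefore holds for all $c<\varphi(\xi)$.

The number $\varphi(\xi)$ is the orientability threshold (see [4] and [1, Appendix A.2]). So the argument also reproves the peelability half of Walzer's theorem [2, Theorem 1.2(i)].
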